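\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\DeclareMathOperator*{\essinf}{ess\,inf}
\numberwithin{equation}{section}

\begin{document}
\title{\bf A short proof of existence and concentration for ground states
of a quasilinear elliptic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zeng and Zhang proved that the mass-critical quasilinear Schr\"odinger energy
with a trapping potential has a minimizer exactly when the coupling $a>0$ is at
most a threshold $a_{q^*}$. They also described the minimizers as the exponent
$q$ increases to the critical value $q^*=2+\frac4N$. We give short proofs of all
three of their theorems. Existence, including the threshold case in every
dimension, follows from H\"older's inequality and the direct method. Compactness
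as $q\nearrow q^*$ is then a corollary, and extends to $a=a_{q^*}$.
Concentration for $a>a_{q^*}$ is proved without the Euler--Lagrange equation,
elliptic regularity or exponential decay.
\end{abstract}

\section{Introduction}

Let $N\ge1$, $a>0$ and $0<q\le q^*=2+\frac4N$. The subject of this note is the
constrained problem
\begin{equation}\label{prob}
d_a(q)=\inf_{u\in M}E_q^a(u),\qquad M=\Big\{u\in X:\ \int u^2=1\Big\},
\end{equation}
for the energy
\[
E_q^a(u)=\frac12\|u\|_H^2+\frac14K(u)-\frac{a}{q+2}\int|u|^{q+2}.
\]
Here
\[
\|u\|_H^2=\int\big(|\nabla u|^2+Vu^2\big),\qquad
K(u)=\int|\nabla u^2|^2=4\int u^2|\nabla u|^2,
\]
and $X$ consists of the real $u\in H^1(\R^N)$ for which both quantities are
finite. We write $u_n\to u$ in $X$ if $\|u_n-u\|_H\to0$ and $K(u_n)\to K(u)$.
The standing assumption on the potential is
\begin{equation}\label{V}
0\le V\in L^\infty_{\rm loc}(\R^N),\qquad \inf V=0,\qquad
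\lim_{|x|\to\infty}V(x)=\infty .
\end{equation}
Problem \eqref{prob} is associated with the equation
\[
-\Delta u-\Delta(u^2)u+Vu=\mu u+a|u|^qu,
\]
which governs standing waves in models of plasmas and superfluid films; see
\cite{CJS}.

Without the term $K$, and for $N=q=2$, minimizers exist below a critical
coupling but not at it \cite{BC,GS}. Guo, Zeng and Zhou \cite{GZZ} showed that
above this coupling the subcritical minimizers concentrate as $q\nearrow2$. The
quasilinear problem with constant $V$ was studied in \cite{CJS,JL,JLW}, and has
no minimizer when $q=q^*$. Later work on $q\ge q^*$, such as \cite{LZ,JZZ},
constructs other critical points, again for constant $V$. The results on
trapping potentials that concern us are due to Zeng and Zhang \cite{ZZ}, and
theirs is the only earlier proof we know.

As in \cite{ZZ}, the starting point is a sharp Gagliardo--Nirenberg inequality
\cite{Ag,LW}. Let $\mathcal D^{2,1}=\{\rho\in L^1:\nabla\rho\in L^2\}$, with
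norm $|\rho|_{L^1}+|\nabla\rho|_{L^2}$, and abbreviate
\[
s=q/q^* .
\]
If $1<\frac{q+2}2<2^*=\frac{2N}{(N-2)_+}$, then
\begin{equation}\label{GN}
\Upsilon_q\int|\rho|^{\frac{q+2}2}\le
\Big(\int|\nabla\rho|^2\Big)^{s}\Big(\int|\rho|\Big)^{\frac{q+2}2-2s},
\qquad\rho\in\mathcal D^{2,1}.
\end{equation}
Equality holds for the unique radially decreasing solution $v_q$ of the free
boundary problem
\[
-\Delta v+1=v^{q/2},\quad v>0\ \text{ in }B_R,\qquad
v=\partial_nv=0\ \text{ on }\partial B_R,
\]
extended by zero (for uniqueness see \cite{ST,LW} and \cite[Section 3.3]{JZZ}).
The best constant is $\Upsilon_q=\lambda_qa_q$, where
\[
\lambda_q=\theta_q^{\,s}(1-\theta_q)^{1-s},\qquad \theta_q=\frac{4s}{q+2},\qquad
a_q=|v_q|_{L^1}^{q/(N+2)} .
\]
In particular $4a_{q^*}=(q^*+2)\Upsilon_{q^*}$. Let $Q_q$ be the multiple of a
dilate of $v_q$ for which $\int Q_q=\int|\nabla Q_q|^2=1$, so that
$\int Q_q^{(q+2)/2}=1/\Upsilon_q$. Since
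$\int|\nabla v_{q^*}|^2=N\int v_{q^*}$, we have
\[
Q(x):=Q_{q^*}(x)=\frac{\lambda^N}{|v_{q^*}|_{L^1}}\,v_{q^*}(\lambda x),\qquad
\lambda=\Big(\frac{|v_{q^*}|_{L^1}}N\Big)^{\frac1{N+2}} .
\]

\begin{remark}\label{uniq}
For $q=q^*$, every optimizer $\rho\ge0$ of \eqref{GN} with
$\int\rho=\int|\nabla\rho|^2=1$ is a translate of $Q$. For radially decreasing
$\rho$ this is in \cite{LW}. The general case follows from the equality case of
the P\'olya--Szeg\H o inequality \cite{BZ}, which applies because $Q$ is
analytic and nonconstant on the ball $\{Q>0\}$, so that $\nabla Q\ne0$ a.e.\
there. This known fact is also an input in \cite{ZZ}. We use it only to name the
limit in Theorem \ref{T3}.
\end{remark}

The first result is \cite[Theorem 1.1]{ZZ}.

\begin{theorem}\label{T1}
Suppose that \eqref{V} holds.
\begin{itemize}
\item[\rm(i)] For $0<a\le a_{q^*}$ the infimum $d_a(q^*)$ is attained.
\item[\rm(ii)] For $a>a_{q^*}$ it equals $-\infty$, and so is not attained.
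\end{itemize}
\end{theorem}

The difficulty is that at $a=a_{q^*}$ inequality \eqref{GN} uses up the whole
term $\frac14K$, so it gives no bound for $K$ along a minimizing sequence. For
$N\ge4$ this bound is obtained in \cite{ZZ} from an auxiliary minimization
problem, concentration-compactness, the classification of optimizers and a
blow-up argument. We replace all of these by Lemma \ref{interp}: on bounded
subsets of $H^1$, the critical term is \emph{sublinear} in $K$. No distinction
between dimensions, or between $a<a_{q^*}$ and $a=a_{q^*}$, is then needed.

The second result is \cite[Theorem 1.2]{ZZ}, with the endpoint $a=a_{q^*}$
added. We make explicit the passage to a subsequence, which in \cite{ZZ} appears
in the proof.

\begin{theorem}\label{T2}
Suppose that \eqref{V} holds and $0<a\le a_{q^*}$. Then $d_a(q)\to d_a(q^*)$ as
$q\nearrow q^*$. If $u_q\ge0$ are minimizers for $d_a(q)$, then every sequence
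$q\nearrow q^*$ has a subsequence along which $u_q$ converges in $X$ to a
nonnegative minimizer for $d_a(q^*)$.
\end{theorem}

The third is \cite[Theorem 1.3]{ZZ}. Since $V$ is only measurable, we define its
set of minimum points by
\[
A=\Big\{z\in\R^N:\ \essinf_{B_r(z)}V=V_0\ \text{ for all }r>0\Big\},\qquad
V_0=\essinf_{\R^N}V .
\]

\begin{theorem}\label{T3}
Suppose that \eqref{V} holds and $a>a_{q^*}$. For $q<q^*$ let $u_q\ge0$ be a
minimizer for $d_a(q)$, and put
\[
\varepsilon_q=\Big(\frac{4aq}{q^*\lambda_qa_q(q+2)}\Big)^{-\frac2{N(q^*-q)}} .
\]
There are points $x_q\in\R^N$ such that, as $q\nearrow q^*$, we have
$\varepsilon_q\to0$,
\[
\varepsilon_q^Nu_q^2(x_q+\varepsilon_q\,\cdot\,)\to Q\ \text{ strongly in }
\mathcal D^{2,1},\qquad\text{and}\qquad\operatorname{dist}(x_q,A)\to0 .
\]
\end{theorem}

\begin{remark}
In \cite{ZZ} the set $A$ is written $\{V=0\}$. The two sets agree for continuous
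$V$. For general $V$ the definition has to ignore null sets, as ours does.
Indeed, redefine $V=|x|^2$ to be $1$ at the origin and $0$ at a point $e\ne0$.
Then \eqref{V} holds and $\{V=0\}=\{e\}$, but the minimizers are unchanged and
concentrate at the origin.
\end{remark}

The proof of Theorem \ref{T3} in \cite{ZZ} starts from minimizers of the problem
with $V=0$. It passes to the limit in their Euler--Lagrange equation and proves
uniform exponential decay by De Giorgi--Nash--Moser theory and comparison. It
then uses them as test functions and repeats the blow-up analysis for $u_q$. We
work with $u_q$ alone. One energy comparison shows that the rescaled densities
$u_q^2$ almost optimize \eqref{GN}, which gives the profile. A second
comparison, with a cut-off rearrangement of $u_q$, gives the location.

Integrals without a domain are over $\R^N$, and $B_r=B_r(0)$. Constants $C$ may
depend on $N$, $a$ and $V$, but not on $q$.

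Sections \ref{S2}, \ref{S3} and \ref{S4} contain the proofs of Theorems
\ref{T1}, \ref{T2} and \ref{T3}, in that order. No result of \cite{ZZ} is used.

\section{Minimizers at the critical exponent: Proof of Theorem \ref{T1}}
\label{S2}

We combine two Gagliardo--Nirenberg inequalities by H\"older's inequality. The
same device is used for a fourth-order equation in \cite[Section 2]{BCSN}.

\begin{lemma}\label{interp}
Every $u\in M$ satisfies
\[
\int|u|^{q^*+2}\le C\Big(\int|\nabla u|^2\Big)^{\frac2{N+2}}
K(u)^{1-\frac4{(N+2)^2}} .
\]
\end{lemma}

\begin{proof}
The usual Gagliardo--Nirenberg inequality in $H^1$, and \eqref{GN} with
$\rho=u^2$ and $q=2q^*-2$, give
\begin{equation}\label{two}
\int|u|^{q^*}\le C\int|\nabla u|^2,\qquad
\int|u|^{2q^*}\le CK(u)^{\frac{N+4}{N+2}} .
\end{equation}
Now use H\"older's inequality, noting that
$q^*+2=\frac2{N+2}\,q^*+\frac N{N+2}\,2q^*$.
\end{proof}

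\begin{lemma}\label{direct}
If $0<a\le a_{q^*}$, every minimizing sequence $(u_n)$ for $d_a(q^*)$ has a
subsequence that converges in $X$ and in $L^2$ to a minimizer.
\end{lemma}

\begin{proof}
By \eqref{GN}, $\frac a{q^*+2}\int|u|^{q^*+2}\le\frac14K(u)$ on $M$. Hence
$E^a_{q^*}(u_n)\ge\frac12\|u_n\|_H^2$, and $\|u_n\|_H$ is bounded. For large
$n$, Lemma \ref{interp} now gives
\[
K(u_n)\le C+CK(u_n)^{1-\frac4{(N+2)^2}},
\]
so $K(u_n)$ is bounded too.

Since $\int_{|x|>R}u_n^2\le\|u_n\|_H^2/\inf_{|x|>R}V$, Rellich's theorem gives a
subsequence with $u_n\to u$ in $L^2$. By \eqref{two} it is bounded in
$L^{2q^*}$, and $2q^*>q^*+2$, so $u_n\to u$ in $L^{q^*+2}$. The sequences
$\nabla u_n$, $\sqrt V u_n$ and $\nabla u_n^2$ are bounded in $L^2$, and
therefore converge weakly to $\nabla u$, $\sqrt Vu$ and $\nabla u^2$. Thus
$u\in M$, and by lower semicontinuity
\[
d_a(q^*)\le E^a_{q^*}(u)\le\lim E^a_{q^*}(u_n)=d_a(q^*).
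\]
Equality forces the norms of the three weakly convergent sequences to converge
to the norms of their limits, so all three converge strongly.
\end{proof}

The same argument produces minimizers for $q<q^*$ and every $a>0$, since then
\eqref{GN} itself is sublinear in $K$. If $u$ is a minimizer, so is $|u|$.

For upper bounds, test functions need not be normalized:
\begin{equation}\label{norm}
q\ge2,\quad w\in X,\quad\int w^2\le1,\quad E_q^a(w)<0
\qquad\Longrightarrow\qquad d_a(q)\le E_q^a(w).
\end{equation}
Indeed, with $c=1/|w|_{L^2}\ge1$ we have $c^2\le c^4\le c^{q+2}$, and so
$E_q^a(cw)\le c^4E_q^a(w)\le E_q^a(w)$. The next bound serves for both Theorem
\ref{T1}(ii) and Theorem \ref{T3}.

\begin{lemma}\label{trial}
There is a constant $C$ such that, for $2\le q\le q^*$ and $t\ge1$,
\begin{equation}\label{upper}
d_a(q)\le\frac t4-\frac{a\,t^s}{(q+2)\Upsilon_q}+Ct^{5/6}
\end{equation}
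whenever the right side is negative.
\end{lemma}

\begin{proof}
Let $\rho(x)=\ell^NQ_q(\ell x)$ with $\ell^{N+2}=t$. Then
\[
\int\rho=1,\qquad\int|\nabla\rho|^2=t,\qquad
\int\rho^{\frac{q+2}2}=\frac{t^s}{\Upsilon_q}.
\]
Take $w=(\sqrt\rho-1)_+$. It has $\int w^2\le1$ and vanishes outside the
centered ball of volume $1$, so $\int Vw^2\le C$. Where $w>0$ we have
$\frac12+w^2\le(1+w)^2=\rho$. Hence
\[
\frac12\int|\nabla w|^2+\frac14K(w)=\int\Big(\frac12+w^2\Big)|\nabla w|^2
\le\frac14\int|\nabla\rho|^2=\frac t4 .
\]
Since $0\le\sqrt\rho-w\le1$, we have
$w^{q+2}\ge\rho^{\frac{q+2}2}-(q+2)\rho^{\frac{q+1}2}$. Finally, H\"older's
inequality for the probability measure $\rho\,dx$ and \eqref{GN} give
\[
\int\rho^{\frac{q+1}2}\le\Big(\int\rho^{\frac{q^*+2}2}\Big)^{\frac{q-1}{q^*}}
\le\Big(\frac t{\Upsilon_{q^*}}\Big)^{\frac{q-1}{q^*}}\le Ct^{5/6},
\]
because $q\le q^*\le6$. So $E_q^a(w)$ is at most the right side of
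\eqref{upper}, and \eqref{norm} applies.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}.}
Part (i) is contained in Lemma \ref{direct}. For $q=q^*$ the right side of
\eqref{upper} is $\frac t4(1-a/a_{q^*})+Ct^{5/6}$. Letting $t\to\infty$ gives
(ii).\qed

\section{The case $a\le a_{q^*}$: Proof of Theorem \ref{T2}}\label{S3}

It suffices to see that the subcritical minimizers form a minimizing sequence
for the critical problem. We use Young's inequality in the form
\begin{equation}\label{young}
r^{q+2}\le s\,r^{q^*+2}+(1-s)\,r^2,\qquad r\ge0 .
\end{equation}

\noindent\textbf{Proof of Theorem \ref{T2}.}
Since $\frac s{q+2}\le\frac1{q^*+2}$, inequality \eqref{young} gives
$E^a_{q^*}\le E_q^a+a(1-s)$ on $M$. Therefore
\[
d_a(q^*)\le E^a_{q^*}(u_q)\le d_a(q)+a(1-s).
\]
For each fixed $u\in M$, dominated convergence gives $E_q^a(u)\to E^a_{q^*}(u)$,
so $\limsup_{q\nearrow q^*}d_a(q)\le d_a(q^*)$. Thus both $d_a(q)$ and
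$E^a_{q^*}(u_q)$ tend to $d_a(q^*)$, and Lemma \ref{direct} finishes the
proof.\qed

\section{The case $a>a_{q^*}$: Proof of Theorem \ref{T3}}\label{S4}

In this section $a>a_{q^*}$ is fixed and $u_q\ge0$ is a minimizer for $d_a(q)$.
Limits in $q$ are taken as $q\nearrow q^*$, and we assume $q\ge2$ and
$s\ge\frac12$. Put
\[
p=\frac{q^*+2}2=2+\frac2N,\qquad
\rho_q(x)=\varepsilon_q^Nu_q^2(\varepsilon_qx),
\]
so that $\int\rho_q=1$.

\subsection{The blow-up rate and profile}

\begin{lemma}\label{rate}
We have $\varepsilon_q\to0$, $d_a(q)\to-\infty$, $\int|\nabla\rho_q|^2\to1$ and
$\Upsilon_{q^*}\int\rho_q^p\to1$.
\end{lemma}

\begin{proof}
By \eqref{GN} and \eqref{young},
\[
\int Q^{\frac{q+2}2}\le\frac1{\Upsilon_q}=\int Q_q^{\frac{q+2}2}
\le\frac s{\Upsilon_{q^*}}+1-s,
\]
so $\Upsilon_q\to\Upsilon_{q^*}$. Let $t_q=\varepsilon_q^{-(N+2)}$. The
definition of $\varepsilon_q$ says that
\begin{equation}\label{tq}
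t_q^{1-s}=\frac{4as}{(q+2)\Upsilon_q},
\end{equation}
and this tends to $a/a_{q^*}>1$. So $t_q$ grows exponentially in $1/(1-s)$. In
particular $\varepsilon_q\to0$ and $t_q^{5/6}=o((1-s)t_q)$. Lemma \ref{trial}
with $t=t_q$ gives
\begin{equation}\label{du}
d_a(q)\le-\frac{t_q}{4s}(1-s)(1+o(1))\to-\infty .
\end{equation}

Set $\tau=\int|\nabla\rho_q|^2$ and $\sigma=\Upsilon_q\int\rho_q^{(q+2)/2}$, so
that $\sigma\le\tau^s$ by \eqref{GN}. Dropping $\frac12\|u_q\|_H^2$, rescaling
and using \eqref{tq}, we find
\[
d_a(q)\ge\frac{t_q\tau}4-\frac{a\,t_q^s\sigma}{(q+2)\Upsilon_q}
=\frac{t_q}{4s}(s\tau-\sigma).
\]
With \eqref{du} this yields $s\tau+1-s-\sigma\le o(1-s)$. On the other hand, the
weighted arithmetic--geometric mean inequality for $\tau$ and $\sqrt\tau$ gives
\[
\tau^s\le(2s-1)\tau+2(1-s)\sqrt\tau=s\tau+1-s-(1-s)(\sqrt\tau-1)^2
\]
(this is the refined Young inequality of \cite{KM}). Hence
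\[
(1-s)(\sqrt\tau-1)^2+(\tau^s-\sigma)\le o(1-s).
\]
Both terms are nonnegative, so $\tau\to1$ and $\sigma\to1$. The last assertion
follows because, by \eqref{young} and \eqref{GN},
\[
\frac\sigma{\Upsilon_q}-(1-s)\le s\int\rho_q^p\le\frac{s\tau}{\Upsilon_{q^*}}.
\qedhere
\]
\end{proof}

The next lemma is the compactness of optimizing sequences for \eqref{GN};
compare \cite[Lemma 2.5]{ZZ}. We prove it by the method of Brezis and Lieb
\cite{BL}, which is applied to other Gagliardo--Nirenberg inequalities in
\cite{BFV}. Two standard facts are needed.
\begin{itemize}
\item If a bounded sequence in $H^1(\R^N)$ does not tend to $0$ in $L^r$ for
some $2<r<2^*$, then a subsequence, suitably translated, converges weakly and
a.e.\ to a nonzero limit \cite[Lemma I.1]{Li}.
\item If $f_n$ is bounded in $L^r$, $1\le r<\infty$, and $f_n\to f$ a.e., then
$\int|f_n|^r-\int|f_n-f|^r\to\int|f|^r$ \cite{BL}.
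\end{itemize}

\begin{lemma}\label{profile}
There are $y_q\in\R^N$ such that $\rho_q(\cdot+y_q)\to Q$ in $\mathcal D^{2,1}$.
\end{lemma}

\begin{proof}
We must show that $\inf_y\|\rho_q(\cdot+y)-Q\|_{\mathcal D^{2,1}}\to0$. It is
enough to do so along a subsequence of any given sequence $q\nearrow q^*$. By
Lemma \ref{rate}, $\rho_q$ is bounded in $H^1$ and stays away from $0$ in $L^p$.
After translating and passing to a subsequence, $\rho_q\to\rho\ne0$ weakly in
$H^1$ and a.e. Put $m=\int\rho\in(0,1]$ and $b=\int|\nabla\rho|^2\in(0,1]$. Then
\[
\int|\rho_q-\rho|\to1-m,\qquad\int|\nabla(\rho_q-\rho)|^2\to1-b .
\]
Applying \eqref{GN} to $\rho$ and to $\rho_q-\rho$, we obtain
\[
1=\Upsilon_{q^*}\int\rho^p+\lim\Upsilon_{q^*}\int|\rho_q-\rho|^p
\le b\,m^{2/N}+(1-b)(1-m)^{2/N}.
\]
If $m<1$, the right side is an average of two numbers less than $1$. So $m=1$,
and then $b=1$. Thus $\rho_q\to\rho$ in $\mathcal D^{2,1}$, hence in $L^p$, and
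$\rho$ is an optimizer. By Remark \ref{uniq} it is a translate of $Q$.
\end{proof}

Set $x_q=\varepsilon_qy_q$. Since $\varepsilon_q\to0$, the $L^1$ convergence in
Lemma \ref{profile} implies
\begin{equation}\label{conc}
\int_{B_r(x_q)}u_q^2\to1\qquad\text{for every }r>0 .
\end{equation}

\subsection{The concentration point and the proof of Theorem \ref{T3}}

We would like to compare $u_q$ with its translates. As $V$ may grow arbitrarily
fast, the tail of $u_q$ must first be removed. This is easy after a
rearrangement, which makes the tail uniformly bounded.

\begin{lemma}\label{pot}
We have $\int(V-V_0)u_q^2\to0$.
\end{lemma}

\begin{proof}
Write $E_q^a(u)=\tilde E(u)+\frac12\int Vu^2$, where
\[
\tilde E(u)=\int\Big(\frac12+u^2\Big)|\nabla u|^2-\frac a{q+2}\int|u|^{q+2}.
\]
Let $f_q$ be the symmetric decreasing rearrangement of $u_q$; then $f_q^2$ is
that of $u_q^2$. Rearrangement preserves $L^r$ norms, does not increase the
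Dirichlet integral, and satisfies $\int_{B_r}f_q^2\ge\int_{B_r(x_q)}u_q^2$; see
\cite[Sections 3.3, 3.4 and 7.17]{LL}. Hence $\tilde E(f_q)\le\tilde E(u_q)$,
and by \eqref{conc}
\begin{equation}\label{tail}
\int_{|x|>r}f_q^2\to0\qquad\text{for every }r>0 .
\end{equation}
Also $f_q^2\le1/|B_1|$ outside $B_1$, because $f_q^2$ is radially decreasing
with integral $1$.

Let $\vartheta(x)=\min\{(|x|-1)_+,\frac\pi2\}$ and $\phi_q=f_q\cos\vartheta$.
Then $0\le\phi_q\le f_q$, $\phi_q=f_q$ on $B_1$, and $\phi_q$ is supported in
$B_3$. As in the IMS localization formula, the Cauchy--Schwarz inequality gives
$|\nabla\phi_q|^2\le|\nabla f_q|^2+f_q^2|\nabla\vartheta|^2$. Therefore
\[
\tilde E(\phi_q)\le\tilde E(f_q)
+\int_{|x|>1}\Big(\frac12+f_q^2+\frac a{q+2}f_q^{\,q}\Big)f_q^2
\le\tilde E(u_q)+o(1).
\]
With $W_q(z)=\int V(x+z)\phi_q^2(x)\,dx$, this says that
\[
E_q^a\big(\phi_q(\cdot-z)\big)\le d_a(q)-\frac12\int Vu_q^2+\frac12W_q(z)+o(1),
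\]
where $o(1)$ does not depend on $z$. Fix $R>0$. On $B_R$ we have
$W_q\le|V|_{L^\infty(B_{R+3})}$, while $d_a(q)\to-\infty$. So for $q$ near $q^*$
the left side is negative for all $z\in B_R$, and by \eqref{norm} it is then at
least $d_a(q)$. Thus
\[
\int Vu_q^2\le W_q(z)+o(1)\qquad\text{uniformly for }z\in B_R .
\]
By \eqref{tail} the functions $\phi_q^2$ form an approximate identity supported
in $B_3$, so $W_q\to V$ in $L^1(B_R)$. It follows that
$\limsup\int Vu_q^2\le V(z)$ for a.e.\ $z\in B_R$. Since $R$ is arbitrary,
$\limsup\int Vu_q^2\le V_0$. As $V\ge V_0$ a.e., the lemma follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T3}.}
Lemmas \ref{rate} and \ref{profile} give $\varepsilon_q\to0$ and the convergence
to $Q$. By \eqref{conc} and Lemma \ref{pot},
\[
\essinf_{B_r(x_q)}V\to V_0\qquad\text{for every }r>0 .
\]
Since $V\to\infty$ at infinity, $x_q$ stays bounded as $q\nearrow q^*$. If
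$x_q\to z$ along a sequence, then for each $r>0$ the ball $B_{2r}(z)$ eventually
contains $B_r(x_q)$, so $z\in A$. Hence $\operatorname{dist}(x_q,A)\to0$.\qed

\end{document}
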